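\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Dir}{Dir}

\title{Polynomial mixing for polygonal side matchings,\\ uniformly in the genus}
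\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gross and \v{S}arkovi\'c showed that the chord swap chain on genus $g$ diagrams with $n$ chords has spectral gap at least $C_g n^{-1488g+616}$, and asked for a polynomial bound independent of the genus. We prove one: the gap is at least $c/(n^{10}g\log(g+1))$ for all $1\le g\le n/2$, once the single isolated diagram of genus $n/2$ is discarded. We also show that the gap is $O(n^{-3})$ in every fixed positive genus.
\end{abstract}

\section{Introduction}

Number the sides of a $2n$-gon clockwise by $\mathbb{Z}_{2n}$. A \emph{chord diagram} is a perfect matching of the sides, and its $n$ pairs are called chords. Gluing the matched sides orientably produces a closed surface, on which the boundary of the polygon becomes a graph with $n$ edges and one face. If the surface has genus $g$, this graph has
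\[
k=n+1-2g
\]
vertices. Let $\X_{n,g}$ denote the set of diagrams with $n$ chords and genus $g$. A \emph{chord swap} removes two chords and matches their four sides in one of the two other ways. Gross and \v{S}arkovi\'c \cite{GS} introduced the following chain.

\begin{definition}
The \emph{fixed genus chord swap chain} moves from $X\in\X_{n,g}$ to each $Y\in\X_{n,g}$ that differs from $X$ by a chord swap with probability $1/\bigl(4\binom n2\bigr)$, and stays at $X$ with the remaining probability.
\end{definition}

The chain is lazy and symmetric. When $n=2g$, the \emph{Bolza diagram}, which matches every side to the opposite one, admits no move \cite[Theorem 2.2]{GS}. We let $\X^*_{n,g}$ be $\X_{n,g}$ with this diagram removed if $n=2g$, and $\X^*_{n,g}=\X_{n,g}$ otherwise. We write $\gamma_{n,g}$ for the spectral gap of the chain on $\X^*_{n,g}$.

The main theorem of \cite{GS} states that $\gamma_{n,g}\ge C_g n^{-1488g+616}$ for $g\geq 1$ and $n>2g$. Question 1.5 there asks whether $\gamma_{n,g}$ is bounded below by a single power of $n$ for all $n>2g$. Our main result shows that it is, and covers the maximal genus as well.

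\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that for all $n\ge3$ and $1\le g\le n/2$,
\[
\gamma_{n,g}\ \ge\ \frac{c}{n^{10}\,g\log(g+1)}\,.
\]
\end{theorem}

In genus $0$ Cohen \cite{Cohen} proved $\gamma_{n,0}\ge cn^{-4}$ (see \cite[Theorem 1.4]{GS}). Hence $\gamma_{n,g}\ge cn^{-11}/\log n$ in every genus. Since $|\X_{n,g}|\le(2n)^n$, the usual bound on the mixing time in terms of the gap \cite[Chapter 12]{LP} gives the following.

\begin{corollary}
For all $n\ge3$ and $1\le g\le n/2$, the chain on $\X^*_{n,g}$ satisfies
\[
t_{\mathrm{mix}}(\eps)\le Cn^{10}g\log(g+1)\Bigl(n\log n+\log\frac1\eps\Bigr)\,.
\]
\end{corollary}

In the other direction, \cite{GS} records Caraceni's bound $\gamma_{n,0}\le Cn^{-5/2}$. One might guess that $n^{-5/2}$ is the true order in every fixed genus. This is false, because of a parity bottleneck that does not exist in the plane.

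\begin{theorem}\label{thm:upper}
For every $g\ge1$ there is a constant $C_g$ such that $\gamma_{n,g}\le C_gn^{-3}$ for all $n>2g$.
\end{theorem}

The proof in \cite{GS} partitions the diagrams by topological type, and the number of parts grows like a power of $n$ whose exponent is proportional to $g$. We avoid such a partition. We replace the vertices of the glued graph by circles of random lengths. Given the lengths, the edges are independent and uniform, conditioned only on forming one face. Measures of this kind are governed by the quasi-tree polynomial of a ribbon graph, which has a determinantal form going back to Bouchet \cite{Bouchet} and has no zeros in a product of half-planes \cite{MMN,DK}. This lets us use the method of Alimohammadi, Anari, Shiragur and Vuong \cite{AASV}, which derives mixing from zero-freeness through spectral independence \cite{AL,ALO}. Anari \cite{AnariEuler} has used the same kind of determinantal structure to sample Eulerian tours. The law of the lengths is explicit by the bijection of Chapuy, F\'eray and Fusy \cite{CFF}, and we analyse it by a coupling. The result is a Poincar\'e inequality for \emph{chord slides} (Theorem \ref{thm:slides}), which are one-face relatives of the edge rotations studied for planar maps by Caraceni \cite{Caraceni}. Finally, we simulate slides by swaps.

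We do not determine the exact order of the gap. For fixed positive genus, our two theorems place its exponent between $3$ and $10$.

\begin{question}
Is $\gamma_{n,g}=n^{-\theta+o(1)}$ for every fixed $g\ge1$, with $\theta$ independent of $g$? If so, what is $\theta$?
\end{question}

\subsection*{Notation and layout}
The constants $c$, $C$ and those implicit in $O(\cdot)$ are universal and may vary between occurrences; $c_g$ and $C_g$ may depend on $g$. We put $\Lambda_g=(g+1)\log(g+2)$ and $\HH=\{z\in\mathbb C:\operatorname{Re}z>0\}$. Permutations are composed from right to left.

Section \ref{sec:handle} builds paths from arbitrary diagrams to diagrams with a short chord. Section \ref{sec:slides}, which is the core of the paper, treats chord slides. Theorems \ref{thm:main} and \ref{thm:upper} are proved in Sections \ref{sec:lower} and \ref{sec:upper}.

\section{Reaching a handle}\label{sec:handle}

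We write a diagram as a word in which each letter occurs twice, the names of the letters being immaterial. A chord swap then exchanges two distinct letters at two positions. The genus $\gen(\cdot)$ depends only on the cyclic word. A \emph{leaf} is a chord $\ell\ell$ joining adjacent sides, and a \emph{handle} is a cyclic factor $aba$.

\begin{claim}\label{cl:rules}
The following hold for all blocks $A,B$.
\begin{enumerate}[(i)]
\item Deleting a leaf does not change the genus.
\item $\gen(eAeB)$ does not change when $A$ or $B$ is shifted cyclically.
\item $\gen(\ell e\,A\,e\ell\,B)=\gen(eAeB)$.
\item $\gen(aba\,A\,b\,B)=\gen(AB)+1$.
\end{enumerate}
\end{claim}
\begin{proof}
Gluing the two sides of a leaf gives a polygon with two fewer sides, which is (i). Gluing the two sides marked $e$ gives an annulus with cyclic boundary words $A$ and $B$ (a disc if one is empty), which is (ii). For (iii), shift $\ell B\ell$ to $B\ell\ell$. For (iv), shift $AbB$ to $bBA$; the word $abab\,BA$ describes a connected sum with a torus.
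\end{proof}

If $\alpha$ is the involution of $\mathbb Z_{2n}$ given by the chords, the $k$ vertices of the glued graph are the cycles of $\sigma(i)=\alpha(i)+1$. The swap that replaces $\{a,a'\},\{b,b'\}$ by $\{a,b\},\{a',b'\}$ acts by
\begin{equation}\label{eq:swap}
\sigma\ \mapsto\ \sigma\,(b\ a')\,(a\ b')\,.
\end{equation}
It preserves the genus exactly when one transposition merges two cycles and the other splits a cycle. The next claim is a small refinement of \cite[Claims 2.7 and 2.9]{GS}, and the proof follows theirs.

\begin{claim}\label{cl:short}
Let $n\ge3$. If $X\in\X^*_{n,g}$ has no leaf and no handle, then one genus-preserving swap creates a leaf or a handle.
\end{claim}
\begin{proof}
Suppose that $i$ and $i+2$ lie in different cycles of $\sigma$ for some $i$. Take $a=i$ and $b=i+1$. Since $\sigma(a')=b$, the first transposition in \eqref{eq:swap} splits off the fixed point $b$. Since $\sigma(b')=i+2$, the second one merges two cycles. This swap creates a leaf.

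If there is no such $i$ and $k\ge2$, the cycles of $\sigma$ are the even sides and the odd sides, and every chord joins sides of opposite parity. Take $a=0$ and $b=2$. The first transposition merges the two cycles and the second splits the result. This swap creates a handle.

Finally let $k=1$, and let $\delta_i$ be the number of steps of $\sigma$ from $i$ to $\alpha(i)$. Then $\sigma^{\delta_i+1}(i)=i+1$, so $1\le\delta_i\le2n-2$. As $\delta_i+\delta_{\alpha(i)}=2n$, the numbers $s_i=\delta_i+\delta_{i+1}-2n$ sum to zero. If they all vanish, then $\sigma^2(i)=i+2$, that is $\alpha(i+1)=\alpha(i)+1$, for every $i$, and $X$ is the Bolza diagram. So $s_i\ge0>s_{i+1}$ for some $i$. Take $a=i$ and $b=i+2$. Starting from $a$, the sides $b$, $b'$, $a'$ are reached after
\[
s_i+2,\qquad s_i+2+\delta_{i+2}=\delta_i+s_{i+1}+2,\qquad \delta_i
\]
steps respectively. The middle number is at most $\delta_i+1$. It is not $\delta_i$, since $b'\ne a'$, and it is not $\delta_i+1$, since $b'=i+1$ would give a leaf. The cyclic order is therefore $a,b,b',a'$. The two transpositions interlace, so \eqref{eq:swap} is again a single cycle, and the swap creates a handle.
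\end{proof}

For the rest of this section let $n\ge3$ and $g\ge1$.

\begin{definition}
For $W\in\X_{n-2,g-1}$, $p\in\mathbb Z_{2n}$ and $0\le t\le2n-4$, let $[W,p,t]$ be the diagram which, read from side $p$, is
\[
aba\ W_{\le t}\ b\ W_{>t}\,.
\]
Here $W_{\le t}$ consists of the first $t$ letters of $W$, and $W_{>t}$ of the others.
\end{definition}

By Claim \ref{cl:rules}(iv), these are exactly the diagrams of $\X_{n,g}$ that have a handle. The second $b$ can be moved freely, a fact already used in \cite[Claim 2.8]{GS}. The \emph{swap graph} has vertex set $\X^*_{n,g}$ and an edge for each genus-preserving swap.

\begin{proposition}\label{prop:paths}
One can assign to every $X\in\X^*_{n,g}$ a word $W(X)\in\X_{n-2,g-1}$, and a path in the swap graph from $X$ to a diagram of the form $[W(X),p,t]$, so that
\begin{enumerate}[(i)]
\item each word is assigned to $O(n^4)$ diagrams;
\item each path has length $O(n^2)$;
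\item each edge lies on $O(n^6)$ paths.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_1=X$ if $X$ has a leaf or a handle. Otherwise let $X_1$ be given by Claim \ref{cl:short}, and begin the path with the step from $X$ to $X_1$. An edge is such an initial step for at most two diagrams.

If $X_1$ has a handle, write $X_1=[W(X),p,t]$ and stop. Given $W(X)$ there are $O(n^2)$ choices for $X_1$, and then $O(n^2)$ for $X$. From now on $X_1$ has a leaf. Observe that if $X\ne X_1$, then all the leaves of $X_1$ were created by the swap. In that case $X_1$ has at most two leaves, and it determines $X$ up to $O(n)$ choices.

\paragraph{The word $W(X)$.}
Delete leaves from $X_1$ repeatedly until none remains. Since $g\ge1$, a non-empty cyclic word is left. In it, choose an arc between two equal letters $e$ that is as short as possible. The first letter $x$ of this arc has its other occurrence outside the arc. Thus, read from a suitable side,
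\[
X_1=e\,A_1\,x\,A_2\,e\,B_1\,x\,B_2\,,
\]
where $A_1$ consists of deleted letters and is therefore a non-crossing diagram by itself. Set $W(X)=A_2A_1B_2B_1$. It has genus $g-1$ by Claim \ref{cl:rules}(ii) and (iv).

Given $W(X)$, the diagram $X_1$ is determined by three cut points and the starting side. This gives $O(n^4)$ diagrams with $X=X_1$. If $X\ne X_1$, then $A_1$ is a concatenation of at most two blocks of the form $y\cdots y$, because each such block contains a leaf. So once the left end of $A_1$ is chosen, there are at most three choices for its right end. There are then $O(n^3)$ choices for $X_1$ and $O(n^4)$ for $X$. This proves (i).

\paragraph{Shifting the blocks.}
Fix a leaf $\ell\ell$ of $X_1$, and from now on write the four blocks with this leaf deleted. For a pair of blocks $(A,B)$, call any diagram obtained by inserting $\ell\ell$ into the cyclic word $eAeB$ a \emph{leaf form} of $(A,B)$. Call $\ell e\,A\,e\ell\,B$ its \emph{double form}. The swaps $\ell\ell y\leftrightarrow y\ell\ell$ carry the leaf to any place in $O(n)$ steps. Exchanging the first $\ell$ with $y$ gives the swaps
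\[
\ell\ell\,e\,A\,e\,y\,B\ \to\ y\,\ell e\,A\,e\ell\,B\,,
\qquad
\ell e\,A\,e\ell\,y\,B\ \to\ y\,e\,A\,e\,\ell\ell\,B\,.
\]
They preserve the genus by Claim \ref{cl:rules}, and they lead from either form of $(A,yB)$ to the other form of $(A,By)$. By symmetry we can also shift the first block. Now $X_1$ is a leaf form of $(A_1xA_2,B_1xB_2)$. Put $A^*=A_2A_1$ and $B^*=B_2B_1$. In $O(n^2)$ swaps we reach one of the two forms of $(xA^*,B^*x)$, that is, one of the cyclic words
\[
xex\,A^*\,e\,B^*\ \text{ with a leaf inserted},\qquad\text{or}\qquad x\ell ex\,A^*\,e\ell\,B^*\,.
\]

Every edge used in this stage has an endpoint that is a leaf form, with $\ell$ as one of the two swapped chords. To recover $X_1$ from the edge, it suffices to choose $\ell$ in $O(1)$ ways, and then the chord $e$, the two shifts, the original place of the leaf and the starting side. This gives $O(n^5)$ choices for $X_1$ and $O(n^6)$ for $X$.

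\paragraph{Finishing.}
Suppose that we reached the double form. Whenever $A'B'=A^*B^*$, the two words
\[
x\ell ex\,A'\,e\ell\,B'\qquad\text{and}\qquad x\ell ex\,A'\,\ell e\,B'
\]
have genus $\gen(A^*B^*)+1=g$. For the first word this is Claim \ref{cl:rules}(iii) and (iv). For the second, shift $exA'$ to $xA'e$, and then remove the handle $x\ell x$ and the leaf $ee$. We may therefore use the swaps $y\,e\ell\to\ell e\,y$ and $y\,\ell e\to e\ell\,y$ to move the pair to the left, and reverse it at the end if needed, to reach $x\ell ex\,e\ell\,A^*B^*$. Exchanging the first $x$ with the last $\ell$ gives $\ell\ell\,exex\,A^*B^*$, which also has genus $g$.

In both cases, after renaming letters, we are now at a word $xex\,A'\,e\,B'$ with $A'B'=A^*B^*$ and with a leaf inserted. Move the leaf to the place that it occupies in $W(X)$. The result has the form $[W(X),p,t]$. This stage takes $O(n)$ swaps, so (ii) holds.

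An edge of this stage determines $A^*B^*$ up to $O(n)$ choices. Indeed, either we locate the factor $x\ell ex$, or we delete the moving leaf, which is one of the swapped chords, and locate $xex$. So the edge determines $W(X)$ up to $O(n^2)$ choices, and by (i) it lies on $O(n^6)$ paths. This proves (iii).
\end{proof}

\section{Chord slides}\label{sec:slides}

Let $X\in\X_{n,g}$ read $eAeB$ from side $i$. The \emph{slide} $S_iX$ is obtained by moving the first letter of $A$ to the end of $A$, while the two letters $e$ and the block $B$ stay in place. If $A$ is empty, then $S_iX=X$. By Claim \ref{cl:rules}(ii), $S_i$ is a permutation of $\X_{n,g}$. In this section the Bolza diagram is included and genus $0$ is allowed.

\begin{theorem}\label{thm:slides}
Let $n\ge2$ and $0\le g\le n/2$, and let $X$ be uniform in $\X_{n,g}$. Every rotation-invariant function $f$ on $\X_{n,g}$ satisfies
\[
\Var f(X)\le C\Lambda_g\,n^3\sum_{i\in\mathbb Z_{2n}}\E\bigl(f(S_iX)-f(X)\bigr)^2\,.
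\]
\end{theorem}

A \emph{system of circles} $\Sigma$ is a finite disjoint union of oriented circles of total length $1$. A \emph{band} is an ordered pair of points of $\Sigma$, called its ends. To \emph{attach} a band, we cut $\Sigma$ at its ends and reconnect, so that a traveller arriving at one end leaves from the other. This merges two circles or splits one, and gives a new system of circles with the same length measure. Bands with distinct ends can be attached in any order. A set of bands is \emph{unicellular} if attaching all of them leaves a single circle. Let $\mu_{\Sigma,m}$ be the law of $m$ independent uniform bands $\beta_1,\dots,\beta_m$ conditioned to be unicellular, whenever this event has positive probability.

Let $\Omega$ be the set of ways to arrange the $2n$ ends of $n$ labelled bands in cyclic orders on $k$ numbered circles, so that the bands are unicellular. Given $M\in\Omega$ and one of its ends, travel around the final circle from that end and record the bands that are met. This gives a diagram whose glued vertices are the $k$ original circles, and each element of $\X_{n,g}$ arises $2^nn!\,k!$ times. So $f$ may be viewed as a function of a uniform $M\in\Omega$, invariant under relabelling the bands.

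Let $d_v\geq1$ be the number of ends on circle $v$. Given $M$, sample $L=(L_1,\dots,L_k)$ from the Dirichlet distribution $\Dir(d_1,\dots,d_k)$. Since $\sum d_v=2n$,
\begin{equation}\label{eq:MgivenL}
\mathbb P(M\mid L)\ \propto\ \prod_{v=1}^k\frac{L_v^{d_v}}{(d_v-1)!}\,.
\end{equation}
The right-hand side is the probability that $2n$ independent uniform points on circles of lengths $L_1,\dots,L_k$ fall in the arrangement $M$. Writing $\Sigma_L$ for this system, we may therefore assume that, given $L$, the arrangement $M$ comes from bands $(\beta_1,\dots,\beta_n)\sim\mu_{\Sigma_L,n}$. Theorem \ref{thm:slides} rests on two propositions.

\begin{proposition}\label{prop:bands}
For every $\Sigma$, every $m\ge2$ and every bounded symmetric function $f$ of $(\beta_1,\dots,\beta_m)\sim\mu_{\Sigma,m}$,
\[
\Var f\le Cm^2\,\E\Var(f\mid\beta_1,\dots,\beta_{m-1})\,.
\]
\end{proposition}

\begin{proposition}\label{prop:lengths}
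Every function $f$ on $\Omega$ satisfies $\Var f\le C\Lambda_g\,\E\Var(f\mid L)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:slides}]
Let $M^-$ be the arrangement $M$ with band $n$ deleted. It is a function of $(L,\beta_1,\dots,\beta_{n-1})$, so the two propositions give
\[
\Var f\le C\Lambda_gn^2\,\E\Var(f\mid M^-)\,.
\]
Attaching the bands of $M^-$ leaves two circles, which carry cyclic words $A$ and $B$. A completion of $M^-$ places one end of band $n$ in a gap of $A$ and the other in a gap of $B$, where an empty word has one gap. All completions are equally likely, and $f$ does not depend on which end goes where. So $f$ is a function of a uniform point in a product of two discrete cycles of length at most $2n$. Such a product has Poincar\'e constant $O(n^2)$. A step in either cycle is a slide at one of the two sides of the chord given by band $n$. By symmetry this is a uniformly chosen chord of $X$, and hence
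\[
\E\Var(f\mid M^-)\le Cn^2\cdot\frac1n\sum_i\E\bigl(f(S_iX)-f(X)\bigr)^2\,.\qedhere
\]
\end{proof}

\subsection{Resampling one band}

Both propositions use the following inequality. With a larger constant it is a consequence of the sector-stability arguments of \cite{AASV}; see also \cite{AnariGarding} on concavity for polynomials with real exponents. We claim no novelty for it, but include a proof because the constant $2$ matters.

\begin{lemma}\label{lem:stable}
Let $Q(z)=\sum_\kappa q_\kappa z^\kappa$ be a polynomial in variables $(z_e)_{e\in E}$ with non-negative coefficients and no zeros in $\HH^E$, whose monomials all have degrees of the same parity. Suppose that its homogeneous part $Q_m$ of degree $m$ is non-zero, and choose $\kappa$ of degree $m$ with probability proportional to $q_\kappa$. Then for all $\phi\in\mathbb R^E$,
\[
\Var\Bigl(\sum_e\phi_e\kappa_e\Bigr)\le2\,\E\sum_e\phi_e^2\kappa_e\,.
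\]
\end{lemma}
\begin{proof}
Take square roots coordinatewise, using the principal branch. Differentiating gives
\[
\psi_m:=\frac{d^2}{ds^2}\log Q_m\bigl(\sqrt{\one+s\phi}\bigr)\Big|_{s=0}
=\frac14\Var\Bigl(\sum_e\phi_e\kappa_e\Bigr)-\frac12\E\sum_e\phi_e^2\kappa_e\,,
\]
so we must show that $\psi_m\le0$. Let $r$ and $r+2d$ be the lowest and highest degrees in $Q$. The parts $Q_r$ and $Q_{r+2d}$ are limits of multiples of $Q(tz)$ as $t\to0$ and $t\to\infty$. By Hurwitz's theorem they have no zeros in $\HH^E$.

For non-real $s$, the vector $\one+s\phi=s(s^{-1}\one+\phi)$ is a complex multiple of a point of $\HH^E$. So $s\mapsto Q_r(\one+s\phi)$ has only real zeros, and its logarithm is concave near $0$. For $m=r$ this says that $\Var(\sum\phi_e\kappa_e)\le\E\sum\phi_e^2\kappa_e$. Thus $\psi_r\le0$.

For $w\in\HH^E$, the polynomial $P_w(\tau)=\sum_{a=0}^dQ_{r+2a}(\sqrt w)\,\tau^a$ has degree $d$ and $P_w(0)\ne0$. Moreover $t^rP_w(t^2)=Q(t\sqrt w)\ne0$ whenever $t\neq0$ and $|\arg t|\le\pi/4$. So the zeros of $P_w$ lie in the open left half-plane, and by the Gauss--Lucas theorem so do those of its derivatives. In particular no coefficient of $P_w$ vanishes, and for $0\le a<d$ the function
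\[
R(w):=\frac{Q_{r+2a+2}(\sqrt w)}{Q_{r+2a}(\sqrt w)}=\frac1{a+1}\sum_{\zeta:\,P_w^{(a)}(\zeta)=0}\frac{-1}{\zeta}
\]
has positive real part on $\HH^E$.

We claim that $u(s)=R(\one+s\phi)$ satisfies $u''(0)\le0$. Since $R$ is homogeneous of degree $1$, its Hessian at $\one$ annihilates $\one$. We may therefore add a constant to $\phi$ and assume that all $\phi_e>0$. Then $u$ is holomorphic for $\operatorname{Re}s>-\eps$, for some $\eps>0$, and real on $(-\eps,\infty)$. The formula $u(s)=\mathrm i\,R(-\mathrm i(\one+s\phi))$ continues it to the upper half-plane, with positive imaginary part. So $u$ is a Pick function whose Nevanlinna measure $\xi$ is supported in $(-\infty,-\eps]$, and $u''(0)=2\int t^{-3}\,d\xi(t)\le0$. As $u(0)>0$, we get $\psi_{r+2a+2}-\psi_{r+2a}=(\log u)''(0)\le0$, and the lemma follows by induction.
\end{proof}

The next lemma is the known stability of the quasi-tree polynomial \cite{MMN,DK}. We give a short direct proof.

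\begin{lemma}\label{lem:quasitree}
Let $E$ be a finite set of bands on $\Sigma$ with distinct ends, containing a non-empty unicellular subset. Then
\[
Q(z)=\sum_{S\subseteq E\ \mathrm{unicellular}}\ \prod_{e\in S}z_e
\]
satisfies the hypotheses of Lemma \ref{lem:stable}.
\end{lemma}
\begin{proof}
Each band changes the number of circles by $\pm1$, which gives the parity condition. Let $H$ be the set of all ends, let $\sigma$ send each end to the next one on its circle, and let $t_e$ transpose the ends of $e$. Every circle contains an end, so $S$ is unicellular if and only if $\sigma\prod_{e\in S}t_e$ is a single cycle. In particular, $\sigma$ and the $t_e$ generate a transitive group.

Let permutations act on the space $U\subset\mathbb C^H$ of vectors with sum zero. For a permutation $\omega$, the determinant $\det_U(I-\omega)$ equals $|H|$ if $\omega$ is a single cycle, and $0$ otherwise. We have $t_e=I-b_eb_e^{\mathsf T}$, where $b_e$ is the difference of the basis vectors at the ends of $e$, and the $b_e$ are orthogonal. Put $T=I-\sum_ep_eb_eb_e^{\mathsf T}$ with $p_e=z_e/(1+z_e)$. Then $\det_U(I-\sigma T)$ is affine in each $p_e$, and interpolating from $p\in\{0,1\}^E$ gives
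\[
|H|\,Q(z)=\det\nolimits_U(I-\sigma T)\prod_e(1+z_e)\,.
\]
Let $z\in\HH^E$. The matrix $T$ multiplies $b_e$ by $(1-z_e)/(1+z_e)$, which has modulus less than $1$, and it fixes the vectors orthogonal to all the $b_e$. If $\sigma Ty=y$, then $\|Ty\|=\|y\|$, so $y$ is orthogonal to every $b_e$. Hence $y$ is fixed by every $t_e$ and by $\sigma$, and so it is constant. If $y\in U$, then $y=0$. Therefore $Q(z)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bands}]
We first show that every bounded function $\phi$ of one band with $\E\phi(\beta_1)=0$ satisfies
\begin{equation}\label{eq:SI}
\Var\Bigl(\sum_{i=1}^m\phi(\beta_i)\Bigr)\le\eta_m\,m\,\E\phi(\beta_1)^2\,,
\end{equation}
where $\eta_m=2$ for $m\ge3$, and $\eta_2<2$ is a universal constant.

Sample $K$ independent uniform bands, and apply Lemmas \ref{lem:stable} and \ref{lem:quasitree} to a uniform unicellular $m$-subset of them. Each moment in the resulting inequality is a ratio of two bounded U-statistics. As $K\to\infty$, it converges almost surely to the corresponding moment under $\mu_{\Sigma,m}$. This proves \eqref{eq:SI} with the constant $2$.

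For $m=2$ we need $\E[\phi(\beta_1)\phi(\beta_2)]\le\lambda\,\E\phi(\beta_1)^2$ with a universal $\lambda<1$. Here $\Sigma$ has three circles or one.

With three circles, the two bands must join two different pairs of circles. Let $p_i$ be the probability that a uniform band joins the $i$-th pair, and let $a_i$ be the integral of $\phi$ over this event. The form $\langle a,b\rangle=\sum_{i\ne j}a_ib_j$ on $\mathbb R^3$ has exactly one positive eigenvalue. We have $\langle p,p\rangle>0$, and $\langle a,p\rangle=0$ because $\phi$ is centred. Hence $\E[\phi(\beta_1)\phi(\beta_2)]=\langle a,a\rangle/\langle p,p\rangle\le0$.

With one circle, the two bands must cross. This is a single fixed model, so it suffices to show that the self-adjoint operator $\phi\mapsto\E[\phi(\beta_2)\mid\beta_1]$ is compact and that its eigenvalue $1$ is simple. Uniform bands spanning arcs of lengths $a,b\le1/2$ cross with probability $2\min(a,b)$. A band spanning length $a$ is crossed by a uniform band with probability $2a(1-a)\ge a$. So the squared Hilbert--Schmidt norm is at most
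\[
8\int_0^{1/2}\!\!\int_0^{1/2}\frac{\min(a,b)}{ab}\,da\,db<\infty\,.
\]
An eigenfunction with eigenvalue $1$ satisfies $\phi(\beta_1)=\phi(\beta_2)$ almost surely. It is constant, since any two bands are both crossed by a set of bands of positive measure. This proves \eqref{eq:SI}.

We conclude with the standard local-to-global argument \cite{AL,ALO}. Take $\phi(\beta_1)=\E[f\mid\beta_1]-\E f$. By symmetry, $m\,\E\phi(\beta_1)^2=\Cov(f,\sum_i\phi(\beta_i))$. Cauchy--Schwarz and \eqref{eq:SI} then give $\E\phi(\beta_1)^2\le(\eta_m/m)\Var f$, that is,
\[
\E\Var(f\mid\beta_1)\ge\Bigl(1-\frac{\eta_m}m\Bigr)\Var f\,.
\]
Given $\beta_1$, the other bands have law $\mu_{\Sigma',m-1}$, where $\Sigma'$ is obtained by attaching $\beta_1$. We can therefore iterate, and
\[
\E\Var(f\mid\beta_1,\dots,\beta_{m-1})\ge\Bigl(1-\frac{\eta_2}2\Bigr)\prod_{i=3}^m\Bigl(1-\frac2i\Bigr)\Var f=\frac{2-\eta_2}{m(m-1)}\Var f\,.\qedhere
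\]
\end{proof}

\subsection{The lengths}

Put $N=n+1$. We use the following form of the bijection of Chapuy, F\'eray and Fusy.

\begin{theorem}[{\cite[Theorem 5]{CFF}}]\label{thm:CFF}
Take a uniform rooted plane tree with $n$ edges. Independently, take a uniform permutation of its $N$ vertices among those with exactly $k$ cycles, all of odd length. Merge the vertices in each cycle. The resulting graph has the same law as the glued graph of a uniform element of $\X_{n,g}$.
\end{theorem}

Let $J$ be the set of vectors $j=(j_1,\dots,j_k)$ of odd positive integers with sum $N$. The cycle lengths of the permutation, listed in random order, have the law $\nu(j)\propto\prod_v1/j_v$ on $J$. The degrees of the tree, listed in random order, form a uniform composition of $2n$ into $N$ positive parts. Indeed, there are $(n-1)!/\prod(\delta_i-1)!$ labelled trees with degrees $(\delta_i)$, and each has $\prod(\delta_i-1)!$ plane embeddings. So the degree vector $d$ of $M$ can be coupled with $j$ so that
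\[
\mathbb P(j,d)\propto\prod_v\frac1{j_v}\binom{d_v-1}{j_v-1}\,.
\]
Take $j$ to be independent of $(M,L)$ given $d$. The joint density of $(j,d,L)$ is then proportional to
\begin{equation}\label{eq:joint}
\prod_v\frac{L_v^{j_v-1}}{j_v!}\cdot\prod_v\frac{L_v^{d_v-j_v}}{(d_v-j_v)!}\,.
\end{equation}
We read off two facts. Given $j$, the vector $L$ has law $\Dir(j)$. Given $L$, the vectors $j$ and $d-j$ are independent, and $d-j$ is multinomial with $n-1$ trials and probabilities $L$.

If $k=1$, then $L$ is constant and Proposition \ref{prop:lengths} is trivial, so assume $k\ge2$. Let $F(L)=\E[f\mid L]$, extended by \eqref{eq:MgivenL} to a homogeneous function of degree $0$. It is a ratio of polynomials, and by \eqref{eq:joint} the denominator can be taken to be $(\sum_vL_v)^{n-1}\sum_{j\in J}\prod_vL_v^{j_v-1}/j_v!$. This is positive on the closed simplex, so $F$ is smooth there. Define
\[
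\Gamma_{vw}=L_vL_w(\partial_vF-\partial_wF)^2\,,\qquad
\Gamma=\sum_{v<w}\Gamma_{vw}=\sum_vL_v(\partial_vF)^2\,,
\]
where the last equality uses $\sum_vL_v\partial_vF=0$.

\begin{claim}\label{cl:gradient}
$\Gamma\le4n\Var(f\mid L)$.
\end{claim}
\begin{proof}
All expectations in this proof are conditional on $L$. Let $Z(u)=\prod_v\sinh(L_vu)$, and write $[u^r]Z$ for its coefficients. Since $\sum L_v=1$,
\[
Z''-Z=\sum_{v\ne w}L_vL_w\cosh\bigl((L_v-L_w)u\bigr)\prod_{y\ne v,w}\sinh(L_yu)\,.
\]
This series has non-negative coefficients, so $[u^{N-2}]Z\le N^2[u^N]Z$. By \eqref{eq:joint},
\[
\E[j_v(j_v-1)]=L_v^2\,\frac{[u^{N-2}]Z}{[u^N]Z}\le N^2L_v^2\,,
\]
and hence $\E[j_v-1]\le NL_v$.

Apply Lemma \ref{lem:stable} in degree $2g$ to $\prod_v\prod_{r=1}^K\bigl(1+L_v^2z_v^2/(\pi r)^2\bigr)$. As $K\to\infty$, the coefficients converge to those of $\prod_v\sinh(L_vz_v)/(L_vz_v)$, so the law of $\kappa$ converges to that of $j-\one$. For every $\theta\in\mathbb R^k$ we obtain
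\[
\Var\Bigl(\sum_v\theta_vj_v\Bigr)\le2\sum_v\theta_v^2\,\E[j_v-1]\le2N\sum_v\theta_v^2L_v\,.
\]
Adding the independent multinomial part gives $\Var(\sum\theta_vd_v)\le4n\sum\theta_v^2L_v$. Differentiating \eqref{eq:MgivenL} shows that $L_v\partial_vF=\Cov(f,d_v)$. With $\theta_v=\partial_vF$ we conclude that
\[
\Gamma=\Cov\Bigl(f,\sum_v\theta_vd_v\Bigr)\le\sqrt{4n\,\Gamma\,\Var f}\,.\qedhere
\]
\end{proof}

Next consider the following continuous-time chain on $J$. Each coordinate $v$ with $j_v\ge3$ emits two units at rate $j_v$. They are added to a target coordinate $w$, chosen with probability $j_w/N$; nothing changes if $w=v$. Since $\nu(j)j_vj_w$ is unchanged by a move from $v$ to $w\neq v$, the chain is reversible with respect to $\nu$.

\begin{claim}\label{cl:coupling}
For $g\geq1$, this chain has relaxation time at most $C\Lambda_g$.
\end{claim}
\begin{proof}
We couple two copies $j,j'$. Let $D=\frac14\|j-j'\|_1\in\{0,\dots,g\}$. The two laws of the target are at total variation distance $q=2D/N$. Let $r(a)=a\one_{a\ge3}$ be the emission rate. For odd $a>b$ we have $r(a)-r(b)\ge a-b$. So both sums $\sum_v(r(j_v)-r(j'_v))_+$ and $\sum_v(r(j'_v)-r(j_v))_+$ are at least $2D$. Let $R\ge Nq$ be the smaller one. We use three kinds of events.
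\begin{itemize}
\item Both copies emit from $v$, at rate $\min(r(j_v),r(j_v'))$. These rates sum to at most $N-R$.
\item At total rate $R$, the first copy emits from a coordinate where it is larger, and simultaneously the second copy emits from a coordinate where it is larger.
\item With the remaining rate, one copy alone emits from a coordinate where it is larger.
\end{itemize}
In the first two kinds the targets are coupled to agree with probability $1-q$. An event of the first kind leaves $D$ unchanged if the targets agree, and raises it by at most $1$ otherwise. An event of the second kind lowers $D$ by $1$ if the targets agree, and never raises it. The third kind never raises $D$.

Put $b(D)=Nq(1-q)=2D(N-2D)/N$, which is positive for $1\le D\le g$. Then $D$ increases, by $1$, at rate at most $(N-R)q\le b(D)$. It decreases at rate at least $R(1-q)\ge b(D)$. The increasing function $\Psi(D)=\sum_{i=1}^g\min(i,D)/b(i)$ therefore has drift at most $-1$ while $D>0$. Since $N\ge2g+1$, the expected coalescence time from any pair of states is at most
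\[
\Psi(g)=\sum_{i=1}^g\frac N{2(N-2i)}\le\sum_{i=1}^g\frac{2g+1}{2(2g+1-2i)}\le C\Lambda_g\,.
\]
Up to a constant factor this bounds the mixing time, and hence the relaxation time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lengths}]
Write $\E_j$ for expectation under $L\sim\Dir(j)$, and let $G(j)=\E_jF$. Then
\begin{equation}\label{eq:split}
\Var f=\E\Var(f\mid L)+\E\Var(F\mid j)+\Var G\,.
\end{equation}
The classical Poincar\'e inequality for the Dirichlet distribution \cite{Shimakura} states that
\begin{equation}\label{eq:WF}
\Var(F\mid j)\le\frac1N\,\E_j\Gamma\,.
\end{equation}
(The Wright--Fisher operator with Dirichlet form $\E_j\Gamma$ acts triangularly on polynomials, with eigenvalue $-r(r-1+N)$ in degree $r$.)

If $g=0$, then $G$ is constant. Otherwise, consider a move $j'=j-2\mathbf e_v+2\mathbf e_w$ with $j_v\ge3$ and $w\ne v$, and let $j^*=(j+j')/2$. The Dirichlet densities satisfy
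\[
(\partial_w-\partial_v)(L_wp_j)=j_w(p_j-p_{j^*})\,,
\]
and $L_wp_j$ vanishes when $L_v=0$ or $L_w=0$. Integration by parts gives $\E_{j^*}F-\E_jF=j_w^{-1}\E_j[L_w(\partial_wF-\partial_vF)]$. By Cauchy--Schwarz and $\E_j[L_w/L_v]=j_w/(j_v-1)$,
\[
(\E_{j^*}F-\E_jF)^2\le\frac{\E_j\Gamma_{vw}}{j_w(j_v-1)}\le\frac32\cdot\frac{\E_j\Gamma_{vw}}{j_vj_w}\,.
\]
The same bound holds for $j'$, with the roles of $v$ and $w$ exchanged. Since $\nu(j)j_vj_w=\nu(j')j'_vj'_w$, we get
\[
\nu(j)\,j_vj_w\,\bigl(G(j')-G(j)\bigr)^2\le3\bigl(\nu(j)\E_j\Gamma_{vw}+\nu(j')\E_{j'}\Gamma_{vw}\bigr)\,.
\]
Summing over all moves and dividing by $2N$ shows that the Dirichlet form of $G$, for the chain on $J$, is at most $6\,\E\Gamma/N$. By Claim \ref{cl:coupling}, $\Var G\le C\Lambda_g\E\Gamma/N$. Insert this and \eqref{eq:WF} into \eqref{eq:split}, and apply Claim \ref{cl:gradient}.
\end{proof}

\section{Spectral gap lower bound}\label{sec:lower}

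Fix $n\ge3$, $1\le g\le n/2$ and a function $f$ on $\X^*_{n,g}$. Let
\[
\D=\sum_{\{X,Y\}}\bigl(f(X)-f(Y)\bigr)^2\,,
\]
where the sum runs over the edges of the swap graph. The Dirichlet form of $f$ is $\D/\bigl(4\binom n2|\X^*_{n,g}|\bigr)$. It therefore suffices to find a real number $\bar m$ with
\begin{equation}\label{eq:goal}
\sum_{X\in\X^*_{n,g}}\bigl(f(X)-\bar m\bigr)^2\le C\Lambda_{g-1}\,n^8\,\D\,.
\end{equation}

For $W\in\X_{n-2,g-1}$ define
\[
h(W)=\frac1{2n}\sum_pf([W,p,0])\,,\qquad
\D_W=\sum_{p,t}\sum_Y\bigl(f([W,p,t])-f(Y)\bigr)^2\,.
\]
Here $Y$ ranges over the neighbours of $[W,p,t]$ obtained by a swap that involves the chord $b$. Given an oriented edge, the middle letter of $aba$ must be at one of the four swapped sides, and its position determines $(W,p,t)$. Hence
\begin{equation}\label{eq:DW}
\sum_W\D_W\le8\D\,.
\end{equation}
Call $W'$ a \emph{relocation} of $W$ if it has the same genus and is obtained by deleting one occurrence of a letter and reinserting it elsewhere.

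\begin{claim}\label{cl:blank}
For all $W,p,t$ we have $\bigl(f([W,p,t])-h(W)\bigr)^2\le Cn^2\D_W$. If $W'$ is a relocation of $W$, then $\bigl(h(W)-h(W')\bigr)^2\le C(\D_W+\D_{W'})$.
\end{claim}
\begin{proof}
The diagrams $[W,p,t]$ and $[W,p,t+1]$ differ by a swap involving $b$. Also $[W,p,2n-4]=[W,p-1,0]$, because $baba$ is $abab$ with the letters renamed. So for fixed $W$ all the diagrams $[W,p,t]$ lie on a closed walk of length $O(n^2)$, and Cauchy--Schwarz gives the first bound.

For the second, let $h_t(W)=\frac1{2n}\sum_pf([W,p,t])$. For each $p$, the diagram $[W,p,t]$ is at most $2n$ steps from $[W,p,0]$. So Cauchy--Schwarz gives $(h_t(W)-h(W))^2\le\D_W$. By symmetry we may assume that $W=U_1yU_2U_3$ and $W'=U_1U_2yU_3$. The swap
\[
aba\,U_1\,y\,U_2\,b\,U_3\ \to\ aba\,U_1\,b\,U_2\,y\,U_3
\]
takes $[W,p,t]$ to $[W',p,t']$, where $t$ and $t'$ do not depend on $p$. Hence $(h_t(W)-h_{t'}(W'))^2\le\D_W$, and the triangle inequality finishes the proof.
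\end{proof}

\begin{claim}\label{cl:h}
Let $\bar m$ be the mean of $h$ on $\X_{n-2,g-1}$. Then $\sum_W(h(W)-\bar m)^2\le C\Lambda_{g-1}n^4\D$.
\end{claim}
\begin{proof}
For $n=3$ there is only one word $W$, so let $n\ge4$. The rotation $\rho$, which moves the first letter of a word to its end, is a relocation. A slide $S_i$ is a relocation, followed by $\rho$ if the shifted block wraps around the end of the word. Both $\rho$ and $S_i$ are permutations of $\X_{n-2,g-1}$. So Claim \ref{cl:blank} and \eqref{eq:DW} give
\[
\sum_W\bigl(h(\rho W)-h(W)\bigr)^2\le C\D\,,\qquad
\sum_i\sum_W\bigl(h(S_iW)-h(W)\bigr)^2\le Cn\D\,.
\]
Let $\bar h$ be the average of $h$ over all rotations. The first bound gives $\sum_W(h(W)-\bar h(W))^2\le Cn^2\D$. Since $\rho S_i=S_{i-1}\rho$, Jensen's inequality shows that the second bound also holds for $\bar h$. Theorem \ref{thm:slides} then gives $\sum_W(\bar h(W)-\bar m)^2\le C\Lambda_{g-1}n^3\cdot n\D$.
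\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the words $W(X)$ and the paths from Proposition \ref{prop:paths}, with loops erased. Let $X'$ be the endpoint of the path from $X$. By Cauchy--Schwarz and parts (ii) and (iii) of that proposition,
\[
\sum_X\bigl(f(X)-f(X')\bigr)^2\le Cn^2\cdot n^6\,\D\,.
\]
By part (i), Claim \ref{cl:blank} and \eqref{eq:DW},
\[
\sum_X\bigl(f(X')-h(W(X))\bigr)^2\le Cn^4\cdot n^2\,\D\,.
\]
By part (i) and Claim \ref{cl:h},
\[
\sum_X\bigl(h(W(X))-\bar m\bigr)^2\le Cn^4\cdot\Lambda_{g-1}n^4\,\D\,.
\]
Together these give \eqref{eq:goal}. As $\Lambda_{g-1}=g\log(g+1)$, the theorem follows.
\end{proof}

\section{Spectral gap upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $g\ge1$. We may assume that $n$ is large in terms of $g$. Let $\pi$ be the uniform distribution on $\X_{n,g}$, and let $\mathcal A$ be the set of diagrams in which every chord joins an even side to an odd side. Equivalently, the glued graph is bipartite.

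We generate the glued graph as in Theorem \ref{thm:CFF}. The permutation moves at most $3g$ vertices of the tree, and its law is invariant under relabelling them. Colour the tree properly with two colours. The graph is bipartite if all the moved vertices lie in the larger colour class, so $\pi(\mathcal A)\ge c_g$. It is not bipartite if some cycle contains both colours. The number of vertices at even height has the Narayana distribution, which is concentrated around $n/2$. So two given vertices of a non-trivial cycle have different colours with probability tending to $1/2$, and $\pi(\mathcal A^c)\ge1/3$.

A swap that leaves $\mathcal A$ replaces $\{a,a'\},\{b,b'\}$, with $a,b$ even, by $\{a,b\},\{a',b'\}$. For a diagram in $\mathcal A$, the permutation $\sigma$ preserves parity. So the first transposition in \eqref{eq:swap} merges two cycles. The second splits a cycle only if $a,b$ lie in one cycle of $\sigma$ and $a',b'$ lie in one cycle of $\sigma$. Thus the genus is preserved only if the two chords are parallel edges of the glued graph.

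Two adjacent edges of the tree can become parallel only if their two outer endpoints are both moved, which has probability at most $C_gn^{-2}$. The degrees form a uniform composition of $2n$ into $n+1$ parts, so the expected number of adjacent pairs is $O(n)$. Two disjoint edges can become parallel only if all four endpoints are moved, which has probability at most $C_gn^{-4}$. The expected number of parallel pairs is therefore at most $C_g/n$. Testing the Poincar\'e inequality with the indicator of $\mathcal A$ gives
\[
\gamma_{n,g}\le\frac{C_g/n}{4\binom n2\,\pi(\mathcal A)\,\pi(\mathcal A^c)}\le C_gn^{-3}\,.\qedhere
\]
\end{proof}

\end{document}
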